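\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}

\newcommand{\on}{\operatorname}
\newcommand{\Bun}{\on{Bun}}
\newcommand{\IC}{\on{IC}}
\newcommand{\Sym}{\on{Sym}}
\newcommand{\Spec}{\on{Spec}}
\newcommand{\Exp}{\on{Exp}}
\newcommand{\Log}{\on{Log}}
\newcommand{\Conf}{\on{Conf}}
\newcommand{\hgt}{\on{ht}}
\newcommand{\BA}{\mathbb A}
\newcommand{\BC}{\mathbb C}
\newcommand{\BG}{\mathbb G}
\newcommand{\BP}{\mathbb P}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BT}{\mathbb T}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CD}{\mathcal D}
\newcommand{\CE}{\mathcal E}
\newcommand{\CF}{\mathcal F}
\newcommand{\CO}{\mathcal O}
\newcommand{\CP}{\mathcal P}
\newcommand{\CR}{\mathcal R}
\newcommand{\CW}{\mathcal W}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fM}{\mathfrak M}
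\newcommand{\fN}{\mathfrak N}
\newcommand{\tN}{\widetilde{\mathfrak N}}
\newcommand{\fU}{\mathfrak U}
\newcommand{\fV}{\mathfrak V}
\newcommand{\fW}{\mathfrak W}
\newcommand{\bS}{\mathbf S}
\newcommand{\bD}{\mathbf D}
\newcommand{\sT}{\mathsf T}

\begin{document}

\title[Uhlenbeck spaces via invariant curves]{Uhlenbeck spaces via invariant curves:\\ arbitrary characteristic and the Hodge filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\fU^a_G$ be the Uhlenbeck space of framed $G$-bundles on $\BP^2$, where $G$ is almost simple and simply connected. Over $\BC$, Braverman, Finkelberg and Gaitsgory stratified $\fU^a_G$ and computed the stalks of its IC sheaf.

We extend both results to algebraically closed fields of every characteristic. Over $\BC$ we pass from the stalks to the whole Hodge filtration of the IC sheaf: for every $G$, we compute its equivariant character by an explicit recursion in terms of the root system.
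\end{abstract}

\maketitle

\section*{Introduction}

\subsection{}
Fix an almost simple, simply connected group $G$ over an algebraically closed field $k$. Let $\Bun^a_G$ be the variety of $G$-bundles on $\BP^2$ with second Chern class $a$ and a trivialization along a line. For $k=\BC$, Braverman, Finkelberg and Gaitsgory \cite{BFG} embedded it into an affine variety
$$\fU^a_G=\bigsqcup_{0\le b\le a}\Bun^{a-b}_G\times\Sym^b(\BA^2).$$
Their main theorem (Theorem 7.10, as corrected in the erratum) expresses the stalks of the IC sheaf of $\fU^a_G$ through the Langlands dual of the affine Lie algebra of $G$.

Later work identified the equivariant intersection cohomology of $\fU_G^a$, for simply laced $G$, with a module over a $W$-algebra \cite{BFN}. It also placed the theorem at level one of the geometric Satake correspondence for affine groups \cite{BF,BV}. We take up two questions that these works leave open.

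The first is the characteristic of $k$. It is raised in the introduction of \cite{BFG}, where the comparison of the definitions of $\fU^a_G$ relies on invariant theory in characteristic $0$. Spreading out covers only those characteristics that are large in terms of $a$, whereas counting problems over a finite field, as in \cite{BFK}, involve all $a$ at once.

The second is the Hodge filtration. Over $\BC$ the IC sheaf is a Hodge module, equivariant under $T\times\BG_m^2$, where $T\subset G$ is a maximal torus. The character of its graded de Rham complex is a rational function $Z_a(u,t_1,t_2;q)$. The Poincar\'e polynomial of the deepest stalk is only the limit of $Z_a$ as $t_1=t_2\to\infty$. For $SL_n$ one finds $Z_a$ from the Gieseker resolution; up to a simple factor, $\sum Z_az^a$ is Nekrasov's five-dimensional partition function with adjoint matter. A general $G$ has no such resolution, and we know of no earlier formula for $Z_a$ in that generality.

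\subsection{}
We answer both questions for all $G$.

Theorem \ref{A} holds in every characteristic. It says that the ring of functions on $\Bun^a_G$ is finitely generated, that its spectrum has the above stratification, and that the IC sheaf is given by the formula of \cite{BFG}. The strata are identified up to universal homeomorphism, which makes no difference for sheaves. For the spaces as defined in \cite{BFG} this qualification cannot be removed (Sect.~\ref{original}). We do not decide whether it can be removed for the normal model used here.

Theorem \ref{B} determines $Z_a$. As a function of $u\in T$, it has at most simple poles, along the divisors $\alpha(u)t_1^it_2^j=1$, where $\alpha$ is a root and $i,j\ge1$. Each residue is an explicit product times a value of $Z_{a'}$ with $a'<a$, and the value at infinity is explicit. This gives a finite recursion for $Z_a$, and hence the character of every step of the Hodge filtration.

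\subsection{}
The proofs use neither crystals nor the computation of the stalks in \cite{BFG}. We show that, near any point, $\fU^a_G$ is a product of a smooth variety and smaller Uhlenbeck spaces. Along the one-dimensional orbits of $T\times\BG_m^2$ formed by non-trivial bundles, this decomposition can be made equivariant. All one-dimensional orbits can be listed. They govern both the poles of $Z_a$ and the way in which Braden's hyperbolic stalk \cite{Br} depends on a cocharacter.

Several of the ideas have precedents. Computing IC stalks from invariant curves goes back to \cite{BM}, and wall-crossing for hyperbolic stalks on the affine Grassmannian is due to Patimo \cite{Pa}. We finish with the Kazhdan--Lusztig argument of duality and degree bounds. The product \eqref{GK} has the shape of the affine Gindikin--Karpelevich formula of \cite{BFK}, and the hyperbolic restriction to $T$ was studied over $\BC$ in \cite{BFN}. A non-equivariant local comparison over $\BC$ appears in \cite[Sect.~17]{BFG}. Our recursion is of Zamolodchikov type; its cohomological analogues for $SL_2$ and $SL_n$ are in \cite{Po} and \cite{SB}.

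\subsection{}
Part I is geometric. In Section 1 we define the spaces, in Section 2 we prove the product theorem, and in Section 3 we describe the invariant curves.

Part II concerns the IC sheaf. The two main theorems are stated in Section 4 and proved in Sections 5 and 6.

\bigskip
\centerline{{\bf Part I}: {\Large Local geometry}}

\section{Uhlenbeck spaces over a field}

\subsection{Notation}
Fix a maximal torus $T\subset G$ and a set of positive roots. For a root $\alpha$, let $r_\alpha\in\{1,2,3\}$ be the squared length of the coroot $\check\alpha$ divided by that of a short coroot. Fix a closed embedding $G\subset SL(V)$. Its Dynkin index $\kappa$ is defined by $\sum_\gamma\langle\gamma,\check\alpha\rangle^2=2\kappa r_\alpha$, the sum being over the weights of $V$. For the adjoint representation $\fg$ the same formula gives $2\check h$, where $\check h$ is the dual Coxeter number.

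Let $\bS=\BP^2$ have coordinates $z_0,z_1,z_2$, and let $\bD=\{z_0=0\}$, so that $\bS-\bD=\BA^2$. A {\it framing} is a trivialization along $\bD$. The {\it charge} of a framed $G$-bundle $\CF$ is $a=c_2(V_\CF)/\kappa$. For now we allow all $a\in\kappa^{-1}\BZ_{\ge0}$; it will turn out that only integers occur. By the splitting principle, $c_2(\fg_\CF)=2\check ha$.

If a vector bundle $\CW$ on $\bS$ is trivial along $\bD$, then $H^0(\CW(-\bD))=H^2(\CW(-\bD))=0$. Hence $\Bun^a_G$ is smooth of pure dimension $2\check ha$, with tangent space $H^1(\fg_\CF(-\bD))$ at $\CF$.

\subsection{Framed sheaves}\label{ADHM}
Let $\tN^N$ be the fine moduli space of torsion free sheaves $\CE$ on $\bS$ with $c_2=N$ and an isomorphism $\CE|_\bD\simeq V\otimes\CO$. Let $\fN^N$ be the affine quotient of the space of ADHM data. We use the following facts from \cite[Chapters 2, 3]{Na}. Their proofs (Beilinson's monad, and the description of closed orbits as semisimple representations) apply over any $k$.

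The closed points of $\fN^N$ are the pairs $(\CE_0,D)$, where $\CE_0$ is a framed vector bundle, $D$ is an effective $0$-cycle on $\BA^2$, and $c_2(\CE_0)+\deg D=N$. There is a projective morphism
$$\pi:\tN^N\to\fN^N,\qquad \CE\mapsto\bigl(\CE^{\vee\vee},\on{cycle}(\CE^{\vee\vee}/\CE)\bigr),$$
which is an open embedding on the locus of vector bundles. Dilations of $\BA^2$ contract $\fN^N$ to the point $o=(V\otimes\CO,N\cdot0)$. Addition of cycles is a finite morphism $\fN^{N-M}\times\Sym^M(\BA^2)\to\fN^N$.

Framed bundles have no automorphisms, even in families. So the scheme of quotients of $\CE_0$ with cycle $D$ maps to $\tN^N$ by a proper monomorphism, that is, by a closed embedding. Its support is $\pi^{-1}(\CE_0,D)$.

\subsection{$G$-structures}
The variety $GL(V)/G$ is affine, so it embeds as a closed orbit $GL(V)\cdot w$ in a representation $W$. A {\it $G$-structure} on a framed vector bundle $\CE$ is a section of $W_\CE$ which lies in this orbit and equals $w$ on $\bD$. It is unique if it exists.

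Consider a family in $\tN^N$. The vector $w$ extends to the thickened line $m\bD$ in at most one way. The obstruction is a section of a vector bundle on the base, because $H^0(\bD,\CO(-i))=0$ for $i>0$. Lying in the orbit is a closed condition as well. Let $\fM^N\subset\tN^N$ be the closed subscheme over which a $G$-structure exists on $m\bD$ for all $m$.

\begin{lem}\label{lefschetz}
Let $B=\Spec R$ be of finite type, and let $\CE$ be a $B$-point of $\tN^N$ such that $B_{red}$ maps to $\pi^{-1}(\CE_0,D)$. Put $U=\bS-\on{supp}D$. Then the framed bundle $\CE|_{U\times B}$ is defined over a local Artinian subalgebra $A\subset R$. It has a $G$-structure if and only if $B$ maps to $\fM^N$.
\end{lem}

\begin{proof}
By Sect.~\ref{ADHM} the family is constant on $U\times B_{red}$. Lift trivializations of $\CE_0$ on a finite affine cover of $U$. The transition matrices and the framing then involve finitely many nilpotent elements of $R$, and these generate $A$. Since $A\to R$ is injective, we may assume $R=A$.

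Now $W_\CE$ is a locally free $\CO_U$-module of finite rank, so it extends to a vector bundle $\CW$ on $\bS$. For large $m$ we have $H^0(\CW(-m\bD))=H^1(\CW(-m\bD))=0$. Hence sections over $U$ are the same as sections over $m\bD$. A section satisfies the equations of the orbit on $U$ as soon as it does so on every $m\bD$.
\end{proof}

Admitting a $G$-structure on all of $\bS$ is likewise a closed condition on a family of framed vector bundles. By the lemma it defines the locally free locus of $\fM^{\kappa a}$, which is therefore $\Bun^a_G$. A $G$-structure on $\CE_0|_U$ extends to $\bS$. So the points of $\pi(\fM^N)$ are the pairs $(\CF,D)$ in which $\CF$ is a framed $G$-bundle.

\subsection{Definition}
Let $\fU^a=\fU^a_G$ be the normalization of the closure of $\Bun^a_G$ in $\fN^{\kappa a}$. It is acted on by $G$ and by the affine transformations of $\BA^2$, and in particular by the torus $\BT=T\times\BG_m^2$. We write elements of $\BT$ as $(u,t)=(u,t_1,t_2)$.

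Each component of $\fU^a$ is the spectrum of a non-negatively graded domain with degree zero part $k$. It thus has exactly one point over $o$, which we call its {\it vertex}.

\subsection{Factorization}\label{fact}
Framed sheaves on $\bS$ are the same as sheaves on $\BP^1\times\BP^1$ framed along the complement of $\BA^2$. Such a sheaf $\CE$ has a divisor $\varpi(\CE)\in\Sym^N(\BA^1)$ of vertical jumping lines, and it is canonically trivialized off these lines. Sheaves with disjoint divisors can therefore be glued. By \cite[Props.~2.17, 6.6]{BFG}, gluing identifies $\tN^{N_1}\times\tN^{N_2}$ with the pull-back of $\tN^{N_1+N_2}$, over the locus of pairs of disjoint divisors. The proof there is Zariski gluing and does not involve the characteristic.

A $G$-structure is constant in the canonical trivialization, since $GL(V)/G$ is affine. Hence the gluing isomorphism respects the subvarieties $\Bun_G$. The ring $\CO(\fU^a)$ is the ring of functions on the normalized closure of $\Bun^a_G$ in $\tN^{\kappa a}$, and this description commutes with \'etale base change. So the spaces $\fU^a$ factorize in the same way with respect to $\varpi:\fU^a\to\Sym^{\kappa a}(\BA^1)$. The isomorphisms are symmetric and $\BT$-equivariant. Gluing with a trivial bundle with a cycle $D$ simply adds $D$. By means of $GL_2$, the first coordinate can be replaced by any linear form.

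\section{The product theorem}

\subsection{}
Let $x=(\CF,D)\in\pi(\fM^{\kappa a})$, where $D=\sum_{p\in Z}N_p\cdot p$ and $Z\subset\BA^2$ is finite. Put $\sT_0=H^1(\bS,\fg_\CF(-\bD))$. Let $x'$ be the point of $\sT_0\times\prod_p\fN^{N_p}$ whose components are $0$ and the trivial bundles with cycles $N_p\cdot p$.

\begin{thm}\label{product}
The completed semi-local ring of $\fU^a$ at the points over $x$ is isomorphic to that of $\sT_0\times\prod_p\fU^{N_p/\kappa}$ at the points over $x'$. The isomorphism preserves the cycle attached to any point of the spectrum.

Suppose that $Z=\{0\}$ and that a reduced subgroup $H\subset\BT$ fixes $\CF$. Suppose also that, in some trivialization of $\CF|_{\BA^2}$, the group $H$ acts through a homomorphism $\lambda:H\to T$. Then the isomorphism can be chosen $H$-equivariant, where $(u,t)\in H$ acts on $\fU^{N_0/\kappa}$ as $(\lambda(u,t),t)$.
\end{thm}

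The two sets of points are allowed to be empty. The proof takes the next three subsections. For the first assertion we put $H=1$.

\subsection{Bundles on the punctured surface}
Put $U=\bS-Z$. For $p\in Z$ choose an affine \'etale neighbourhood $O_p\to\BA^2$ whose only point over $Z$ is a single point over $p$, together with a trivialization of $\CF$ on $O_p$. In the equivariant case take $O_0=\BA^2$ with the given trivialization. Put $O=\bigsqcup O_p$ and $O^*=O-Z$.

For a local Artinian $k$-algebra $A$, let $\CD(A)$ be the set of deformations of the framed $G$-bundle $\CF|_U$ over $A$. These have no automorphisms. They are unobstructed, because $H^2(U,\fg_\CF(-\bD))$ is a quotient of $H^2(\bS,\fg_\CF(-\bD))=0$. The tangent space $\sT=H^1(U,\fg_\CF(-\bD))$ has countable dimension and sits in an exact sequence
\begin{equation}\label{tangent}
0\to\sT_0\to\sT\to H^2_Z(\fg_\CF)=H^1(O^*,\fg\otimes\CO)\to0.
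\end{equation}

Let $\CD'$ be the product over $p$ of the analogous functors for the trivial bundle on $\bS-p$. Since $H^1(\bS,\CO(-\bD))=0$, its tangent space maps isomorphically onto $H^1(O^*,\fg\otimes\CO)$.

Let $\CP(A)$ be the set of triples $(\delta,\delta',\phi)$, where $\delta\in\CD(A)$, $\delta'\in\CD'(A)$, and $\phi$ is an isomorphism between them over $O^*$ which deforms the chosen trivialization. Consider a small extension of $A$ with kernel $I$. The lifts of $\delta'$ form a torsor under $H^1(O^*,\fg\otimes\CO)\otimes I$, and so do the isomorphism classes of lifts of $\delta'|_{O^*}$. Hence every lift of $\delta$ extends to a lift of the triple, and $\CP$ is unobstructed. Triples have no automorphisms, so they can be glued along closed subschemes of the base.

Choose an $H$-linear section $\sT\to\CP(k[\epsilon])$, and exhaust $\sT$ by finite-dimensional $H$-submodules $\sT_1\subset\sT_2\subset\dots$. Let $Y_i$ be the $i$-th infinitesimal neighbourhood of $0$ in $\sT_i$. We construct compatible $H$-invariant points of $\CP$ over the $Y_i$, given to first order by the chosen section. Given the point over $Y_i$, glue it to the first order family over $\sT_{i+1}$, and extend the result to $Y_{i+1}$ by successive small extensions. At each step the lifts form a torsor under a rational $H$-module. As $H$ is diagonalizable, one of them is invariant.

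Write $\widehat\sT(A)=\sT\otimes\mathfrak m_A$. We have obtained an equivariant map $\widehat\sT\to\CP$. Choose also an $H$-linear retraction $\sT\to\sT_0$. By \eqref{tangent}, the resulting maps $\widehat\sT\to\CD$ and $\widehat\sT\to\widehat\sT_0\times\CD'$ are bijective on tangent spaces. For each of these functors, the lifts along a small extension form a torsor under the tangent space tensored with $I$. So both maps are bijective, by induction on the length of $A$. Thus
\begin{equation}\label{DD}
\CD\simeq\widehat\sT_0\times\CD',
\end{equation}
and corresponding bundles are identified over $O^*$, functorially and $H$-equivariantly.

\subsection{Extension across the punctures}
Let $\widehat\fM$ be the formal completion of $\fM^{\kappa a}$ along $\pi^{-1}(x)$. By Lemma \ref{lefschetz} and descent for the cover $U\sqcup O\to\bS$, a point of $\widehat\fM$ over $B=\Spec R$ amounts to the following data:
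\begin{itemize}
\item an element $\delta\in\varinjlim\CD(A)$, where $A$ runs over the local Artinian subalgebras of $R$;
\item an extension of the vector bundle $V_\delta$ from $O^*\times B$ to a $B$-flat coherent sheaf on $O\times B$, whose closed fibers are torsion free with cycle $D$.
\end{itemize}
Here $\delta$ is determined by the point, because an isomorphism of two such framed families over $B$ is the identity modulo nilpotents. The second datum depends only on $\delta|_{O^*}$.

Therefore \eqref{DD} identifies $\widehat\fM$ with the completion of $\sT_0\times\prod\fM^{N_p}$ along the fiber over $x'$. The universal sheaves correspond over $O$.

\subsection{Passage to the Uhlenbeck spaces}
Base change $\fM^{\kappa a}$ and $\sT_0\times\prod\fM^{N_p}$ to the completed local rings of $x$ and $x'$. By the theorem on formal functions, both resulting schemes are proper over the complete semi-local ring $\mathsf R=\Gamma(\widehat\fM,\CO)$. By \cite[5.4.1]{EGA}, the formal isomorphism comes from a unique isomorphism between them.

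Let $\mathcal Q$ be the direct image to the base of $\mathcal Ext^1(\CE,\CO)$, where $\CE$ is the universal sheaf. On the product, take the sum over $p$ of these sheaves. The sheaf $\mathcal Q$ is coherent and carries an action of $\CO(\BA^2)$. It commutes with base change, since $\CE$ has a two-term locally free resolution. Its fiber at $\CE$ is dual to $\CE^{\vee\vee}/\CE$, and so has the same cycle. The sheaves $\mathcal Q$ correspond on the formal completions, and hence on the schemes themselves \cite[5.1.4]{EGA}. So cycles are preserved.

In particular the open subschemes $\{\mathcal Q=0\}$ correspond. Normalization commutes with completion for varieties. Hence each of the two rings in the theorem is the integral closure of $\mathsf R$ in the ring of functions on $\{\mathcal Q=0\}$. This proves Theorem \ref{product}.\qed

\subsection{}\label{etale}
By Artin approximation \cite{Ar}, corresponding points in Theorem \ref{product} have a common \'etale neighbourhood. If the formal isomorphism carries a given subvariety into another, we may require the same of the \'etale one, as this only adds finitely many equations.

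In the equivariant case we use \cite[Thm.~4.19]{AHR}: fixed points of a smooth linearly reductive group, with equivariantly isomorphic completed local rings, have a common equivariant \'etale neighbourhood. All points over $x$ are $H$-fixed, because the vertices are.

\section{Invariant curves}

\subsection{}\label{roots}
Let $\CR$ be the set of triples $\beta=(\alpha,i,j)$, where $\alpha$ is a root and $i,j\ge1$ are integers. We regard $\beta$ as the character $\alpha(u)t_1^it_2^j$ of $\BT$, and denote its reduced kernel by $H_\beta$. Put
$$|\beta|=r_\alpha ij,\qquad s_\beta(u,t)=\bigl(u\cdot\check\alpha(t_1^i),\,t\bigr),$$
$$\CR(\beta)=\{(\gamma,m,n)\in\CR:\ m\le i\langle\gamma,\check\alpha\rangle,\ n\le j\langle\gamma,\check\alpha\rangle\}.$$
The set $\CR(\beta)$ has $2\check h|\beta|$ elements, one of which is $\beta$.

Let $\CE_{ij}$ be the cokernel of
$$(z_2^j,\,-z_1^i,\,z_0^{i+j}):\ \CO(-i-j)\to\CO(-i)\oplus\CO(-j)\oplus\CO.$$
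It is a rank $2$ bundle with $c_1=0$ and $c_2=ij$. On $\bD$ it is the direct sum of the last summand and the image of the first two. Both are trivial, and in this order they give a framing. Let $\CF_\beta$ be the framed $G$-bundle induced from $\CE_{ij}$ by the root subgroup $SL_2\subset G$ of $\alpha$. Its charge is $|\beta|$.

\begin{lem}\label{Fbeta}
The stabilizer of $\CF_\beta$ in $\BT(k)$ is $H_\beta(k)$. The pair $(\CF_\beta,H_\beta)$ satisfies the hypothesis of Theorem \ref{product}, with $(\lambda,t)=s_\beta$. The weights of $H_\beta$ on the tangent space to $\Bun_G$ at $\CF_\beta$ are the elements of $\CR(\beta)$.
\end{lem}

\begin{proof}
Give the generators over $\BA^2$ of the three summands the weights $t_1^{-i}$, $t_2^{-j}$, $t_1^{-i}t_2^{-j}$. Then $\CE_{ij}$ is $\BG_m^2$-equivariant, and its framing has the weights $t_1^{-i}t_2^{-j}$ and $1$. Twist by $v^{-1}$, where $v^2=t_1^{-i}t_2^{-j}$. The weights become $v^{\pm1}$ on the framing, and $(vt_1^i)^{\pm1}$ on a basis over $\BA^2$. Thus $(\check\alpha(v),t)$ fixes $\CF_\beta$ and acts over $\BA^2$ by $\check\alpha(vt_1^i)$. These elements generate $H_\beta$ together with $\ker\alpha\subset T$, which centralizes $SL_2$.

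We have $\BT=H_\beta\cdot\check\alpha(\BG_m)$. If $\check\alpha(v)$ with $v^2\ne1$ fixed $\CF_\beta$, it would preserve the reduction to $SL_2$, which is unique. It would then split $\CE_{ij}$ into line bundles trivial on $\bD$, contradicting $c_2\neq0$. This proves the first two assertions.

Let $\CW=\fg_{\CF_\beta}$, and let $\tau$ be the character of the tangent space. Restriction to $\bD$ gives $\chi(\CW(-2\bD))=\chi(\CW(-\bD))=-\tau$ and $\chi(\CW)=\on{ch}\fg(u)-\tau$. The Koszul resolution of the origin now yields
$$(1-t_1^{-1})(1-t_2^{-1})\,\tau=\on{ch}\fg(u)-\on{ch}\fg\bigl(u\check\alpha(t_1^i)\bigr).$$
Pair each root $\gamma$ with $c=\langle\gamma,\check\alpha\rangle>0$ with the root $\gamma-c\alpha$. On $H_\beta$ this pair contributes $\gamma(u)(1-t_1^{ic})(1-t_2^{jc})$ to the right side. Dividing, we get the last assertion.
\end{proof}

\begin{prop}\label{curves}
A one-dimensional $\BT$-orbit in $\pi(\fM^N)$ is either the orbit $C_\beta$ of a bundle $\CF_\beta$ with a cycle at the origin, or the orbit of the trivial bundle with a cycle on a coordinate axis.
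\end{prop}

\begin{proof}
Let $H$ be the reduced identity component of the stabilizer of $(\CF,D)$. If $\CF$ is trivial, a non-trivial subtorus of $\BG_m^2$ fixes every point of $D$, and we are in the second case.

Let $\CF$ be non-trivial. The group $H$ contains a subtorus of $T$ of codimension at most $1$. This subtorus acts on $\CF$ by automorphisms, so $\CF$ reduces to its centralizer $L$. Framed line bundles are trivial, so $\CF$ reduces further to $[L,L]$. Hence $[L,L]$ is the $SL_2$ of a root $\alpha$, the group $H$ surjects onto $\BG_m^2$, and $D$ is supported at $0$.

The resulting rank $2$ bundle is indecomposable, and it is equivariant for a torus isogenous to $\BG_m^2$. The kernel of the isogeny acts by a character. After a twist, the bundle is therefore $\BG_m^2$-equivariant. By \cite{Ka,Kl}, every indecomposable toric bundle of rank $2$ on $\BP^2$ is a twist of the cokernel of a map $(z_2^j,-z_1^i,z_0^m)$ with $i,j,m\ge1$. Triviality on $\bD$ forces $m=i+j$. The two weights along $\bD$ are distinct, so their eigenlines are the coordinate lines of the framing. Thus $\CF$ lies in the $T$-orbit of $\CF_{(\pm\alpha,i,j)}$.
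\end{proof}

The orbit $C_\beta$ is parametrized by the character $\beta$. Using dilations, we see that it tends to $o$ as $\beta\to0$.

\subsection{}\label{cone}
The closure of a $d$-dimensional $\BT$-orbit in $\fN^N$ is a toric cone. It thus contains $d$ one-dimensional orbits with linearly independent weights. Consequently, a closed $\BT$-stable subset without one-dimensional orbits is contained in $\{o\}$. If all its one-dimensional orbits have proportional weights, it has no orbits of higher dimension.

\bigskip
\centerline{{\bf Part II}: {\Large The IC sheaf}}

\section{The IC sheaf: statements}

\subsection{}
We use $l$-adic sheaves with $l\ne\on{char}k$, and mixed Hodge modules \cite{Sa} when $k=\BC$. The sheaf $\IC$ of $\fU^a$ is normalized to be perverse and of weight $0$. We write $\Exp(f)=\exp(\sum_{n\ge1}f^{[n]}/n)$, where $f^{[n]}$ is obtained by raising all variables to the $n$-th power, and $\Log$ for the inverse operation.

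For $d,e\ge1$, let $n_{d,e}$ be the number of positive roots $\alpha$ such that $r_\alpha$ divides $d$ and the coroot $\check\alpha$ has height $\hgt(\check\alpha)=e$. Let $\fW=\bigoplus_{d\ge1}\fW_d$, where $\fW_d$ has dimension $n_{d,e}-n_{d,e+1}$ in cohomological degree $-2e-2$.

This is the space $\fV^f[2]$ of \cite[Sect.~7.9]{BFG}. There $\fV$ is the nilradical of the standard maximal parabolic subalgebra in the dual affine Lie algebra, and $f$ is a principal nilpotent of the dual of $\fg$. Indeed, the non-zero weights of $\fV$ in loop degree $d$ are the $\check\alpha$ with $r_\alpha\mid d$.

\begin{thm}\label{A}
Let $k$ be an algebraically closed field of any characteristic.

{\rm(1)} The variety $\Bun^a_G$ is non-empty if and only if $a\in\BZ_{\ge0}$, and it is then irreducible. Its ring of functions is finitely generated, with spectrum $\fU^a$. In particular, $\fU^a$ does not depend on $V$.

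{\rm(2)} There are finite morphisms $\iota_b:\fU^{a-b}\times\Sym^b(\BA^2)\to\fU^a$, for $0\le b\le a$. They map the varieties $\Bun^{a-b}_G\times\Sym^b(\BA^2)$ by universal homeomorphisms onto locally closed subsets which partition $\fU^a$.

{\rm(3)} Let $b=b_1+\dots+b_m$ with $b_i\ge1$. Pull $\IC$ back to the variety of tuples $(\CF,p_1,\dots,p_m)$, where $\CF\in\Bun^{a-b}_G$ and the $p_i\in\BA^2$ are distinct, by the map $\iota_b(\CF,\sum b_ip_i)$. Its cohomology sheaves are constant, with total fiber
$$\Sym(\fW)_{b_1}\otimes\dots\otimes\Sym(\fW)_{b_m}\,[2\check h(a-b)].$$
Permutations of points with equal $b_i$ permute the factors. For $k=\BC$, the part of degree $2i$ is of Hodge type $(i,i)$.
\end{thm}

\subsection{}
Now let $k=\BC$. For a $\BT$-equivariant complex $M$ of mixed Hodge modules on $\fU^a$, put
$$\chi_q(M)=\sum_{p,i}(-1)^iq^p\on{ch}H^i\bigl(\fU^a,\on{gr}^F_{-p}\on{DR}M\bigr).$$
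This is a Laurent polynomial in $q$ whose coefficients are rational functions on $\BT$. The class of $\on{gr}^F\on{DR}M$ in equivariant $K$-theory is additive in $M$. It commutes with proper direct images, \'etale pull-backs and external products; see \cite{Sa} and \cite[Sect.~2]{MS}. For the constant sheaf on a smooth variety, $\chi_q=\sum(-q)^p\chi(\Omega^p)$. For instance, an affine line of weight $w$ gives $(q-w)/(1-w)$.

Put $Z_a=\chi_q(\IC)$. Thus $Z_0=1$.

\begin{thm}\label{B}
{\rm(1)} The function $Z_a$ has at most simple poles along the divisors $H_\beta$ with $|\beta|\le a$. At all its other poles, $t_1$ or $t_2$ is a root of unity.

{\rm(2)} The restriction of $(1-\beta)Z_a$ to $H_\beta$ equals
$$\rho_{a,\beta}=(q-1)\,q^{-\check h|\beta|}\prod_{w\in\CR(\beta)-\{\beta\}}\frac{q-w}{1-w}\ \cdot\ \bigl(Z_{a-|\beta|}\circ s_\beta\bigr).$$

{\rm(3)} For a regular cocharacter $\sigma$ of $T$, the limit $Z^\infty_a(t)=\lim_{s\to0}Z_a(\sigma(s)u,t)$ exists, and
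$$\sum_aZ_a^\infty z^a=\Exp\Bigl(\frac{(q-t_1)(q-t_2)}{q(1-t_1)(1-t_2)}\sum_{d\ge1}n_{d,1}z^d\Bigr).$$

{\rm(4)} Consequently, the $Z_a$ are computed by the finite recursion
$$Z_a(u,t)=Z^\infty_a(t)+\sum_{\substack{\beta=(\alpha,i,j)\\|\beta|\le a}}\ \sum_{s:\ \beta(\sigma(s)u,t)=1}\frac{\rho_{a,\beta}(\sigma(s)u,t)}{\langle\alpha,\sigma\rangle\,(s-1)}.$$
\end{thm}

\noindent{\it Remark.} Embed $\fU^a$ equivariantly into a representation $E$ of $\BT$, and let $(\mathcal M,F)$ be the filtered right $D$-module of $\IC$ on $E$. Its graded de Rham complex has the terms $\on{gr}^F\mathcal M\otimes\Lambda^nE$. Hence
$$\sum_pq^{-p}\on{ch}\Gamma(E,\on{gr}^F_p\mathcal M)=Z_a\prod_w(1-q^{-1}w)^{-1},$$
where $w$ runs over the weights of $E$. So the theorem gives the character of each step of the Hodge filtration.

\subsection{An example}
For $G=SL_2$ we have $\fU^1=\BA^2\times(\BA^2/\pm1)$. Taking invariant differential forms, we find
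$$Z_1=\frac{(q-t_1)(q-t_2)}{2q^2(1-t_1)(1-t_2)}\sum_\pm\frac{(q\mp v_1)(q\mp v_2)}{(1\mp v_1)(1\mp v_2)},\qquad v_1^2=\alpha t_1t_2,\quad v_1v_2=t_1t_2.$$
For $\beta=(\alpha,1,1)$, the other elements of $\CR(\beta)$ restrict to $t_1,t_2,t_1t_2$ on $H_\beta$. Assertions (2) and (3) can be read off from this formula.

\section{IC stalks: proofs}

\subsection{Logic of the proof}
We first compute the stalks at the vertices. They do not change under extension of algebraically closed fields, so for this purpose we take $k=\overline{\mathbb F}_p$ or $k=\BC$. For a complex $M$ with weights, put
$$[M]=\sum_{i,j}(-1)^i\dim\on{gr}^W_jH^i(M)\,q^{j/2}.$$

Embed $\fN^{\kappa a}$ into a representation $E$ of $\BT$ on which dilations have positive weights. Let $\xi=(\nu,\epsilon_1,\epsilon_2)$ be a real cocharacter of $\BT$. Let $A^a(\xi)\subset\fU^a$ be the preimage of the sum of those weight spaces of $E$ which are positive on $\xi$. This is the set attracted to the vertices. Only signs of weights matter, so we may always replace $\xi$ by a rational cocharacter with the same signs. Put
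$$h(\xi)=\sum_a\bigl[R\Gamma_c(A^a(\xi),\IC)\bigr]z^a.$$
We work modulo an arbitrary fixed power of $z$, so only finitely many $\beta$ matter.

The series we want is $P=h(0,-1,-1)$, for which $A^a$ is the set of vertices. We compare it with $\Phi=h(\nu,-1,-1)$, where $\nu$ is dominant and far from all root hyperplanes. Crossing walls will give the ratio $\Phi/P$ and a symmetry of $\Phi$. Together with the support condition on $\IC$, these determine both series.

\subsection{Walls}
The {\it walls} are the hyperplanes $\epsilon_1=0$, $\epsilon_2=0$, and
$$\langle\beta,\xi\rangle=\langle\alpha,\nu\rangle+i\epsilon_1+j\epsilon_2=0.$$
Distinct $\beta$ give distinct walls. Given $\xi_0$, let $A^\geq\subset\fU^a$ be the set of points that have a limit under $\xi_0$. Let $\ell:A^\geq\to\pi(\fM^{\kappa a})^{\xi_0}$ be the limit map. For $\xi$ close to $\xi_0$, inspection of weights gives
\begin{equation}\label{near}
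A^a(\xi)=\{y\in A^\geq:\ \xi\text{ attracts }\ell(y)\text{ to }o\}.
\end{equation}
The target of $\ell$ is described by Proposition \ref{curves} and Sect.~\ref{cone}. If $\xi_0$ lies on no wall, it is $\{o\}$. So $h$ is constant on chambers. If $\xi_0$ lies on exactly one wall, it consists of $o$ and the one-dimensional orbits belonging to this wall. In that case, let $\xi_+$ and $\xi_-$ be nearby points on the positive and negative sides.

\begin{prop}\label{real}
Let $\xi_0$ lie only on the wall of $\beta$, and let $d_+$ be the number of elements of $\CR(\beta)$ which are positive on $\xi_0$. Then
$$h(\xi_+)=h(\xi_-)+(q-1)\,q^{d_+-\check h|\beta|}\,z^{|\beta|}\,h(s_\beta\xi_0).$$
\end{prop}

\begin{proof}
By \eqref{near}, $A^a(\xi_+)$ is the disjoint union of $A^a(\xi_-)=\ell^{-1}(o)$ and $\ell^{-1}(C_\beta)$. Let $x\in C_\beta$ be the point given by $\CF_\beta$. An equivariant \'etale map induces an isomorphism between the attracting sets of corresponding fixed points. So Theorem \ref{product}, Sect.~\ref{etale} and Lemma \ref{Fbeta} give an $H_\beta$-equivariant isomorphism
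$$\ell^{-1}(x)\simeq\BA^{d_+}\times A^{a-|\beta|}(s_\beta\xi_0).$$
Under it, $\IC$ becomes the pull-back of $\IC[2\check h|\beta|](\check h|\beta|)$ from the second factor.

The group $H_\beta$ acts linearly on the first factor, and through the connected group $\BT$ on the second. It therefore acts trivially on the compactly supported cohomology. Hence the cohomology sheaves of $\ell_!\IC$ are constant along $C_\beta$, and $C_\beta$ contributes the factor $q-1$.
\end{proof}

\begin{prop}\label{axis}
If $\xi_0$ lies only on the wall $\epsilon_1=0$, or only on the wall $\epsilon_2=0$, then $\Log h(\xi_+)=q\Log h(\xi_-)$.
\end{prop}

\begin{proof}
By symmetry, consider $\epsilon_1=0$. The fixed points are trivial bundles with cycles on the first axis, and $\varpi$ is $\xi_0$-invariant. By \eqref{near}, $A^a(\xi_+)=A^\geq$, and $A^a(\xi_-)$ is the fiber of $\varpi|_{A^\geq}$ over $\kappa a\cdot0$.

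Factorization and translations along the first axis both commute with $\xi_0$. Let $\Conf_m$ be the variety of $m$ distinct ordered points of $\BA^1$. The part of $\bigsqcup_aA^a(\xi_+)$ on which $\varpi$ has exactly $m$ distinct points is thus universally homeomorphic to
$$\Bigl(\Conf_m\times\bigl(\textstyle\bigsqcup_{b>0}A^b(\xi_-)\bigr)^m\Bigr)/S_m,$$
and $\IC$ corresponds to the external product. Put $M=\bigoplus_{b>0}R\Gamma_c(A^b(\xi_-),\IC)z^b$. Then
$$h(\xi_+)=\sum_m\bigl[(R\Gamma_c(\Conf_m)\otimes M^{\otimes m})^{S_m}\bigr]=\Exp\bigl(q\Log(1+[M])\bigr).$$
The second equality is the standard formula for configuration spaces \cite{Ge}. It holds over any $k$, because the cohomology of $\Conf_m$, with its weights and $S_m$-action, does not depend on $k$.
\end{proof}

\subsection{Duality}
Let $\nu$ be as in the definition of $\Phi$. Two applications of Proposition \ref{axis} give $\Log h(\nu,1,1)=q^2\Log\Phi$.

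On the other hand, for $\xi$ on no wall, Braden's theorem \cite{Br} says that $R\Gamma_c(A^a(\xi),\IC)$ is pure of weight $0$ and dual to $R\Gamma_c(A^a(-\xi),\IC)$. So $h(\nu,1,1)$ is obtained from $h(-\nu,-1,-1)$ by inverting $q^{1/2}$. The latter series equals $\Phi$, since $h$ is invariant under the Weyl group. We conclude that
\begin{equation}\label{dual}
q\Log\Phi\ \text{ is invariant under }\ q^{1/2}\mapsto q^{-1/2}.
\end{equation}

\begin{prop}
We have
\begin{equation}\label{GK}
\Phi=P\cdot\prod_{\alpha>0}\prod_{j\ge1}\frac{1-q^{-\hgt(\check\alpha)-1}z^{r_\alpha j}}{1-q^{-\hgt(\check\alpha)}z^{r_\alpha j}}.
\end{equation}
\end{prop}

\begin{proof}
Choose a dominant $\sigma$ on which the simple roots take $\BQ$-linearly independent values, and a sufficiently small $\eta>0$. Follow the path $(s\sigma,-\eta,-1)$, for $s\ge0$, from the chamber of $P$ to that of $\Phi$. It meets the wall of $\beta=(\alpha,i,j)$ when $\alpha>0$ and $s\langle\alpha,\sigma\rangle=j+i\eta$. So the walls come in clusters indexed by the pairs $(\alpha,j)$, and the clusters stay apart as $\eta\to0$.

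Let $\xi_0$ be the point where the path meets the wall of $\beta$. For every $i'\ge1$, the value of $(\alpha,i',j)$ on $s_\beta\xi_0$ is $-(i+i')\eta<0$. Since $s_\beta\xi_0$ is close to $\xi_0$, it lies in the chamber just before the cluster. By Proposition \ref{real}, crossing the whole cluster therefore multiplies $h$ by
\begin{equation}\label{cluster}
1+(q-1)\sum_{i\ge1}q^{d_+-\check h|\beta|}z^{r_\alpha ij}.
\end{equation}

The exponent $d_+-\check h|\beta|$ is the excess of $d_+$ over half the size of $\CR(\beta)$. Among the $4ij$ elements $(\alpha,m,n)$, the positive ones are those with $n<j$, or with $n=j$ and $m<i$. Their excess is $-i-1$.

The other roots $\gamma$ with $c=\langle\gamma,\check\alpha\rangle>0$ fall into pairs $\{\gamma,\gamma^*=c\alpha-\gamma\}$. An element $(\gamma,m,n)$ is positive if and only if $n<x_\gamma$, where $x_\gamma=j\langle\gamma,\sigma\rangle/\langle\alpha,\sigma\rangle$. The numbers $x_\gamma$ are irrational, and $x_\gamma+x_{\gamma^*}=jc$. Hence the excess of a pair is $-ic$ if both of its roots are positive, and $0$ otherwise.

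The roots in the positive pairs, together with $\alpha$, are the positive roots made negative by the reflection in $\alpha$. Their sum is $\hgt(\check\alpha)\cdot\alpha$. So the numbers $c$ of these pairs add up to $\hgt(\check\alpha)-1$. Altogether,
$$d_+-\check h|\beta|=-i\hgt(\check\alpha)-1.$$
Summing the geometric series \eqref{cluster}, we obtain the factor in \eqref{GK}.
\end{proof}

\subsection{The stalks at the vertices}
Formula \eqref{GK} can be rewritten as
$$q\Log\Phi=q\Log P+\sum_{d\ge1}z^d\Bigl(n_{d,1}-\sum_{e\ge1}(n_{d,e}-n_{d,e+1})q^{-e}\Bigr).$$
For $a>0$, the translates of a vertex form a surface in the complement of $\Bun^a_G$. By the support condition, the stalk of $\IC$ at the vertex lives in degrees $<-2$, and so has weights $<-2$. Hence $q\Log P$ involves only negative powers of $q$. The right side thus has no positive powers of $q$, and by \eqref{dual} it has no negative ones either. Therefore
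\begin{equation}\label{answer}
\Phi=\Exp\Bigl(q^{-1}\sum_dn_{d,1}z^d\Bigr),\qquad
P=\Exp\Bigl(\sum_{d,e}(n_{d,e}-n_{d,e+1})\,q^{-e-1}z^d\Bigr).
\end{equation}
By purity, the sum of the stalks at the vertices of $\fU^a$ is $\Sym(\fW)_a$.

For $k=\BC$, replace $[M]$ by the Hodge--Deligne polynomial in two variables with product $q$. The argument goes through, with total degree in place of degree in $q^{1/2}$. Hence the complexes counted by $P$ and $\Phi$ are of Tate type.

\subsection{End of the proof of Theorem \ref{A}}
The number of components of $\Bun^a_G$ is the dimension of $\Sym(\fW)_a$ in degree $-2\check ha$. It is $0$ unless $a$ is an integer. The highest short coroot has height $\check h-1$. Every coroot has height $<2\check h-1$, because the Coxeter number is less than $2\check h$. So $\fW_d$ lives in degrees $>-2\check hd$, except for one line in $\fW_1$, of degree $-2\check h$. Thus $\Bun^a_G$ is irreducible for every integer $a\geq0$, and $\fU^a$ has a single vertex.

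By Theorem \ref{product}, a point $(\CF,\sum N_p\cdot p)$ now has exactly one preimage in $\fU^a$ if $\kappa$ divides all the $N_p$, and none otherwise. Consider the finite morphism $\fU^{a-b}\times\Sym^b(\BA^2)\to\fN^{\kappa a}$ which adds $\kappa$ times the cycle. On a dense open subset it lifts to $\fU^a$, by gluing with translates of the vertex of $\fU^1$ (Sect.~\ref{fact}). Its source is normal and $\fU^a\to\fN^{\kappa a}$ is finite, so the lift extends to a finite morphism $\iota_b$. Its restriction to $\Bun^{a-b}_G\times\Sym^b(\BA^2)$ is finite and bijective onto the locus where the cycle has degree $\kappa b$. This proves (2).

For $b\ge1$ this locus has codimension $2(\check h-1)b\ge2$. Since $\fU^a$ is normal and affine, (1) follows.

For (3), note that the isomorphism of Theorem \ref{product} preserves cycles. It therefore carries the stratum of type $(b_1,\dots,b_m)$ into the product of $\sT_0$ with the translation orbits of the vertices of the $\fU^{b_i}$. Along this product, $\IC$ is constant with the stated fiber. By Sect.~\ref{etale}, the cohomology sheaves in (3) are locally constant.

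Consider the dense open set where the first coordinates of the $p_i$ are distinct and avoid $\varpi(\CF)$. There factorization shows that these sheaves are constant, with the stated action of permutations. A local system on a smooth variety is determined by its restriction to a dense open set. This proves (3).\qed

\subsection{The original definitions}\label{original}
In \cite[Sect.~4]{BFG} the Uhlenbeck space is defined as the closure of $\Bun^a_G$ in a space of quasi-maps to the Beilinson--Drinfeld Grassmannian. One records the quasi-maps for all directions, or else one quasi-map and the jumping divisors for all directions. Both closures are affine, so by Theorem \ref{A}(1) our $\fU^a$ maps to them.

Approach $\iota_b(\CF,D)$ along a curve in $\Bun^a_G$. The bundles converge to $\CF$ away from $D$, so the limiting quasi-map has saturation $\CF$. The limiting jumping divisor in each direction is that of $\CF$ plus the projection of $D$. These data determine $(\CF,D)$. The two maps are thus injective, and being maps of cones they are finite. So both closures are universally homeomorphic to $\fU^a$, and parts (2) and (3) of Theorem \ref{A} hold for them too.

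For these closures $\iota_a$ is given by the elementary multisymmetric functions. In positive characteristic and for large $a$, these do not generate $\CO(\Sym^a\BA^2)$ \cite{Bri}. So there $\iota_a$ is not an embedding.

\section{The Hodge filtration: proofs}

In this section $k=\BC$ and $X=\fU^a$. By Theorem \ref{A}, we may identify the points of $X$ with their images in $\fN^{\kappa a}$. Let $\mathsf c_a\in K^\BT(X)[q^{\pm1}]$ be the class of $\sum_pq^p\on{gr}^F_{-p}\on{DR}\IC$. Its character is $Z_a$.

\subsection{Poles}
We use the localization theorem \cite{Th}: after localizing the representation ring at $g\in\BT$, the direct image $K^\BT(X^g)\to K^\BT(X)$ is an isomorphism. In particular, $Z_a$ is regular at $g$ if $X^g=\{o\}$. Otherwise, by Sect.~\ref{cone}, $g$ fixes a one-dimensional orbit pointwise. By Proposition \ref{curves} and Lemma \ref{Fbeta}, either $g$ lies in some $H_\beta$ with $|\beta|\le a$, or one of $t_1,t_2$ is a root of unity.

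Let $g$ be a general point of a component of $H_\beta$. Then $X^g=C_\beta\cup\{o\}$, and the normalization of this curve is an affine line of weight $\beta$. So in the localized group
$$\mathsf c_a=f\,[\CO_{\BA^1}]+f'\,[\CO_o],\qquad\text{whence}\qquad Z_a=\frac f{1-\beta^{-1}}+f',$$
with $f$ and $f'$ regular at $g$. This proves Theorem \ref{B}(1).

\subsection{Residues}
The number $f(g)$ is the generic multiplicity of the localized class along the fixed curve. It can be computed $H_\beta$-equivariantly, in any equivariant \'etale neighbourhood of the point given by $\CF_\beta$. By Theorem \ref{product} and Sect.~\ref{etale}, we may replace $X$ by $\sT_0\times\fU^{a-|\beta|}$. The fixed locus of $g$ is again a curve, so it is the product of the weight zero line in $\sT_0$ with the vertex. By Lemma \ref{Fbeta}, the class becomes
$$q^{-\check h|\beta|}\prod_{w\in\CR(\beta)}(1-qw^{-1})\ [\CO_{\sT_0}]\boxtimes\mathsf c_{a-|\beta|}.$$
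After localization, $[\CO_{\sT_0}]$ is the class of this line divided by $\prod_{w\ne\beta}(1-w^{-1})$. Likewise, $\mathsf c_{a-|\beta|}$ is $Z_{a-|\beta|}\circ s_\beta$ times the class of the vertex. Since $(1-\beta)Z_a=-f$ on $H_\beta$, we obtain Theorem \ref{B}(2).

\subsection{}
Let $\sigma$ be any cocharacter of $\BT$. Let $X^+\subset X$ be the set of points that have a limit under $\sigma$, and let $\ell:X^+\to X^\sigma$ be the limit map. For smooth varieties, the limit argument in the next lemma is that of \cite{We}.

\begin{lem}\label{limit}
For general $g\in\BT$, we have $\lim_{s\to0}Z_a(\sigma(s)g)=\chi_q\bigl(\ell_!(\IC|_{X^+})\bigr)(g)$.
\end{lem}

\begin{proof}
By Theorem \ref{A}(3), the cohomology sheaves of $\IC$ on each stratum are Tate twists of local systems which come from representations of a product of symmetric groups. Such representations are integer combinations of permutation representations. So the class of $\IC$ is a combination of Tate twists of classes $[f_!\BQ_Y]$, for equivariant maps $f:Y\to X$ from quasi-projective varieties. This identity also holds equivariantly, since $\BT$ is connected. By equivariant compactification and resolution, we may take $Y$ smooth and $f$ projective. It suffices to prove the formula for $f_!\BQ_Y$ in place of $\IC$.

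Apply localization to the components $F$ of $Y^\sigma$. Each normal direction contributes a factor $(q-w)/(1-w)$, where $w$ is its equivariant Chern root. This factor tends to $q$ for an attracting direction, and to $1$ for a repelling one. The limit is therefore $\sum_Fq^{n_F}\chi_q(\BQ_F)$, where $n_F$ is the number of attracting directions.

As $f$ is proper, $f^{-1}(X^+)$ is the set of points of $Y$ that have a limit. By the Bia\l ynicki-Birula theorem, it is a disjoint union of affine bundles of ranks $n_F$ over the $F$. So the right side equals the same sum.
\end{proof}

For $\sigma=(0,-1,-1)$ the lemma recovers from $Z_a$ the stalk at the vertex, as stated in the Introduction.

\subsection{The value at infinity}
Let $\sigma$ be a regular cocharacter of $T$. A bundle fixed by $\sigma$ reduces to $T$, and so is trivial. Thus $\iota_a$ maps $\Sym^a(\BA^2)$ finitely and bijectively onto $X^\sigma$, and we may view $\Psi^a=\ell_!(\IC|_{X^+})$ as a complex on $\Sym^a(\BA^2)$.

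By \eqref{near} and the Weyl symmetry, its stalk at $a\cdot0$ is the complex counted by $\Phi$. This complex is pure, so by \eqref{answer} it equals $\Sym(\mathfrak H)_a$, where $\mathfrak H_d=\BQ^{n_{d,1}}[2](1)$. Near any cycle, we can use factorization for a linear form which separates its points, together with translations. It follows that the cohomology sheaves of $\Psi^a$ are locally constant on the diagonal strata. Their total fiber at $\sum b_ip_i$ is $\bigotimes_i\Sym(\mathfrak H)_{b_i}$, and the monodromy permutes the factors.

Let $Y_d$ be the disjoint union of $n_{d,1}$ copies of $\BA^2$. For each sequence $(m_d)$ with $\sum dm_d=a$, put $m=\sum m_d$, and take the direct image of $\BQ[2m](m)$ under the finite map
$$\prod_d\Sym^{m_d}(Y_d)\to\Sym^a(\BA^2)$$
which counts the points of $Y_d$ with multiplicity $d$. The sum of these direct images has the same cohomology sheaves as $\Psi^a$ on every stratum, with the same Tate twists. It therefore has the same class in the Grothendieck group.

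Finally, $\chi_q$ of the constant sheaf on $\Sym^m(Y_d)$ is computed by the $S_m$-invariant differential forms on $Y_d^m$. Hence
$$\sum_mq^{-m}\chi_q(\BQ_{\Sym^mY_d})\,z^{dm}=\Exp\Bigl(n_{d,1}\frac{(q-t_1)(q-t_2)}{q(1-t_1)(1-t_2)}\,z^d\Bigr).$$
Taking the product over $d$ and applying Lemma \ref{limit}, we obtain Theorem \ref{B}(3).

\subsection{The recursion}
Fix a general $(u,t)$, and put $F(s)=Z_a(\sigma(s)u,t)$. By (3), applied to $\sigma$ and $-\sigma$, the rational function $F$ is finite at $0$ and at $\infty$, and $F(0)=Z^\infty_a$. By (1), its poles are simple, and they lie at points $s_0$ with $\beta(\sigma(s_0)u,t)=1$ for some $\beta=(\alpha,i,j)$. By (2), the value of $(1-s/s_0)F(s)$ at such a point is
$$c(s_0)=\rho_{a,\beta}(\sigma(s_0)u,t)/\langle\alpha,\sigma\rangle.$$
Therefore $F(s)=F(0)+\sum_{s_0}c(s_0)\,s/(s_0-s)$. Setting $s=1$ gives (4), and completes the proof of Theorem \ref{B}.\qed

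\end{document}
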